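# Nested Polynomial Codes: a Near-Optimal Design for Verifying Sparse Data Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A client with little memory reads a data stream and wants an exact statistic of it, helped by a proof from an untrusted server. When only $m$ items of a large universe have nonzero frequency, the best known schemes for frequency moments and set disjointness cost about $m^{2/3}$ bits of proof and memory. The known lower bound is $m^{1/2}$, and the exponent $2/3$ was conjectured to be optimal. We show that the optimal exponent is $1/2$. Our scheme, the *nested polynomial code*, resolves hash collisions with a low-degree polynomial, so the client can carry out this step on coded data. Up to polylogarithmic factors, it achieves proof length $h$ and memory $v$ whenever $hv\ge m$, which matches the lower bound along the whole tradeoff. We extend the code to counting the distinct elements of an insertion-only stream, where the exponent also drops from $2/3$ to the optimal $1/2$, and to cut problems in sparse graphs.

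## I. Introduction

A client that outsources a large dataset often cannot keep a copy, yet needs to check the answers it gets back. The *annotated data stream* model [2] describes this situation. A verifier reads the data once in small memory. A prover sees the same data and supplies a proof, called the annotation. The verifier never sends a message.

Many streams are sparse. For example, a traffic log mentions a tiny fraction of all network addresses. The cost of verification should then depend on the number $m$ of items present, and only weakly on the universe size $n$. The basic tasks are set disjointness and the frequency moments $F_k=\sum_i f_i^k$, where $f_i$ is the frequency of item $i$. We measure the *cost* of a scheme as its annotation length plus its memory, and ask the following.

> What is the least cost of verifying a frequency moment of an $m$-sparse stream? Can it be reached by a prover who does not know the stream in advance?

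Two kinds of schemes are known. The first, due to Chakrabarti, Cormode, McGregor and Thaler [2], builds on a protocol of Aaronson and Wigderson [3]. It arranges the whole universe in a grid and encodes each column as a polynomial. With $\tilde O$ hiding polylogarithmic factors, it costs
$$C_{\text{dense}}=\tilde O(\sqrt n).$$

The second, due to Chakrabarti, Cormode, Goyal and Thaler [4], first hashes the universe into $R$ buckets. The dense scheme on the buckets costs about $\sqrt R$, and the roughly $m^2/R$ collisions are paid for separately in the annotation. Balancing the two terms gives
$$C_{\text{hash}}=\tilde O(m^{2/3}).$$

The known lower bound is about $\sqrt m$ and comes from Merlin–Arthur communication complexity [5]. Closing this gap is the main open problem of [4], whose authors conjectured that their upper bound is tight up to logarithmic factors. We disprove the conjecture and close the gap.

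> For every fixed $k\ge2$, nested polynomial codes verify $F_k$ on $m$-sparse streams at cost
> $$C_{\text{nested}}=\tilde O(\sqrt m),$$
> with no advance knowledge of the stream. This is optimal up to polylogarithmic factors.

Our scheme shares the principle behind the polynomial codes of Yu, Maddah-Ali and Avestimehr [1]: encode the inputs so that the *results* of computing on them form a Reed–Solomon codeword. In our setting the prover sends that codeword. The verifier acts as one worker at a secret evaluation point and checks one symbol. Any low-degree computation on the buckets can be verified this way.

The new step is to make collision resolution such a computation. We hash into only about $m$ buckets, so collisions are everywhere, and we never list them. Within a bucket, a second polynomial code keeps the items apart at most of its evaluation points. Modulo a small prime, a majority vote over those points is a polynomial of polylogarithmic degree. It can therefore be applied directly to the verifier's coded buckets.

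The same design applies to the number $F_0$ of distinct elements. The best bound we know of in this model is $\tilde O(n^{2/3})$, for streams of length $O(n)$ [2], [6]. Gur and Raz [7] reach $\tilde O(\sqrt n)$ in a stronger model with trusted public randomness. For insertion-only streams we obtain $\tilde O(\sqrt m)$ without such randomness.

## II. System Model, Problem Formulation, and Main Result

A stream is a fixed sequence of updates $(i,\delta)$, where $i\in\{0,\dots,n-1\}$ and $\delta$ is a nonzero integer. The sum of all $|\delta|$ is at most $M$. The frequency $f_i$ is the sum of the updates to item $i$. Deletions are allowed, but unless stated otherwise the final frequencies are nonnegative. This includes the strict turnstile model used in [4].

An item is *present* if $f_i\neq0$. The stream is *$m$-sparse* if at most $m$ items are present. The parameters $n$, $M$ and $m\le\min\{n,M\}$ are known to both parties. We write
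$$\lambda=\lceil\log_2(nM)\rceil+5,$$
and $\tilde O$ and $\tilde\Theta$ hide factors polynomial in $\lambda$.

### A. Problem Formulation

The prover may insert annotation before, between and after the updates. He is *online* if each piece depends only on earlier updates and his own coins, and *prescient* if it may depend on the whole stream. The verifier reads the annotated stream once, using private coins, and then outputs a value or rejects.

**Definition 1.** An *$(A,S)$-scheme* for a function $F$ uses at most $A$ bits of annotation and $S$ bits of verifier memory, and has two properties on every admissible stream.

- *Completeness:* with the honest prover, the output is $F(f)$ with probability at least $2/3$ over the coins of both parties.
- *Soundness:* for every annotation, the verifier outputs a wrong value with probability at most $1/3$.

The *optimum cost* $C^*(F)$ is the least $A+S$ over all online schemes for $m$-sparse streams.

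Soundness must hold even against a cheating prover who knows the entire stream.

### B. Main Result

**Theorem 1.** Fix an integer $k\ge2$. For all integers $1\le h,v\le m$ with $hv\ge m$, there is an online $(\tilde O(h),\tilde O(v))$-scheme for $F_k$ on $m$-sparse streams. Conversely, every $(A,S)$-scheme, online or prescient, satisfies $(A+1)(S+1)=\Omega(m/\log m)$. In particular,
$$C^*(F_k)=\tilde\Theta(\sqrt m).$$

*Remark 1.* With memory $\tilde O(v)$, the online scheme of [4] uses annotation $\tilde O(m/\sqrt v)$. Theorem 1 reduces this to $\tilde O(m/v)$.

*Remark 2.* Our contribution is the upper bound. The converse is the argument of Klauck [5], also used in [2], and we include it for completeness.

*Remark 3.* The same costs hold for the inner product of two sparse nonnegative vectors, because $2\langle f,g\rangle=F_2(f+g)-F_2(f)-F_2(g)$.

*Remark 4.* The hidden powers of $\lambda$ are large, and we have not optimized them. The theorem determines the exponent of $m$ and leaves the logarithmic factors open.

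## III. Nested Polynomial Code and Its Optimality

We first show on a small case how a polynomial can resolve a collision. We then give the general construction and the converse, which together prove Theorem 1.

### A. Motivating Example

Identify a universe of nine items with the polynomials of degree at most one over $\mathbb F_3$. Suppose a bucket contains the item $x$ with frequency $2$ and the item $2x$ with frequency $3$. Its contribution to $F_2$ is $13$. A single counter would hold $5$, whose square is the wrong answer.

We keep a $3\times3$ table instead. In row $a$, each item is counted in the column given by its value at $a$.

| | $c=0$ | $c=1$ | $c=2$ | sum of squares $Y_a$ |
|---|---|---|---|---|
| $a=0$ | 5 | 0 | 0 | 25 |
| $a=1$ | 0 | 2 | 3 | 13 |
| $a=2$ | 0 | 3 | 2 | 13 |

Two distinct lines meet at most once, so a majority of the rows give the right answer.

The verifier will store only linear combinations of many such tables, so it cannot take this majority by inspection. However, modulo $5$ the indicator of $Y_a\equiv e$ is $1-(Y_a-e)^4$. The majority of three bits is
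$$X_0X_1+X_0X_2+X_1X_2-2X_0X_1X_2.$$
Composing these gives a fixed polynomial in the nine counters that equals the bucket's contribution modulo $5$. Its degree does not depend on how large the frequencies are. Repeating this for a few small primes determines the exact value.

### B. General Nested Polynomial Code

Round $h$ and $v$ up to powers of two. There are $hv$ buckets, indexed by $b=(r,j)\in[h]\times[v]$.

For an integer polynomial $\Phi$, let $\|\Phi\|$ be the sum of the absolute values of its coefficients. Call $\Phi$ *tame* if its number of variables, its degree, $\log\|\Phi\|$, and the size of an arithmetic circuit for it are all at most $\operatorname{poly}(\lambda)$. A constant number of layers of composition preserves tameness, because
$$\|\Psi(\Phi_1,\dots,\Phi_w)\|\le\|\Psi\|\cdot\max\{1,\|\Phi_1\|,\dots,\|\Phi_w\|\}^{\deg\Psi}.$$

**The outer code.** The following lemma is the dense protocol of [2], [3], stated in the form we need. Its encoding is also that of Lagrange coded computing [9].

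**Lemma 1.** Suppose each bucket holds a vector $t_b\in\mathbb Z^w$, initially zero. Each update adds to one bucket a vector that the verifier can compute in $\operatorname{poly}(\lambda)$ memory. All final entries have absolute value at most $M$.

Then, for any $\operatorname{poly}(\lambda)$ tame polynomials $\Phi$ in $w$ variables, the integers $\sum_b\Phi(t_b)$ can be verified with $\tilde O(v)$ memory and $\tilde O(h)$ annotation sent after the stream. The honest annotation is always accepted. Any other annotation is accepted with probability at most $1/10$.

*Proof.* Let $d\ge1$ bound the degrees. Fix a prime $P$ of $\operatorname{poly}(\lambda)$ bits that exceeds both $10dh$ and $2hvM^d\max_\Phi\|\Phi\|$. Let $\Lambda_1,\dots,\Lambda_h\in\mathbb F_P[z]$ be the Lagrange basis for the points $1,\dots,h$. Encode column $j$ as
$$\tilde t_j(z)=\sum_{r=1}^h t_{(r,j)}\Lambda_r(z).$$

The verifier draws a secret uniform $\rho\in\mathbb F_P$ and maintains the $v$ vectors $\tilde t_j(\rho)$. These are linear in the updates and occupy $\tilde O(v)$ bits.

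For each $\Phi$, the polynomial
$$G(z)=\sum_{j=1}^v\Phi\big(\tilde t_j(z)\big)$$
has degree less than $dh$. The prover sends $G(1),\dots,G(dh)$. While reading this list, the verifier evaluates its interpolant at $\rho$, adding one Lagrange term at a time. It rejects unless the result equals $\sum_j\Phi(\tilde t_j(\rho))$.

The verifier also adds up the first $h$ entries. For a correct list, their sum is $\sum_b\Phi(t_b)$ modulo $P$. This determines the integer, whose absolute value is below $P/2$.

If some list is wrong, its interpolant and $G$ are distinct polynomials of degree less than $dh$, and neither depends on $\rho$. They agree at $\rho$ with probability at most $dh/P\le1/10$. ∎

**Assigning items to buckets.** Before the stream begins, the prover announces a hash function $H$ from items to buckets. He picks a uniform polynomial of degree at most $\lambda$ over the smallest field of characteristic two with at least $\max\{n,hv\}$ elements. He keeps the first $\log_2(hv)$ bits of its value. The description has $O(\lambda^2)$ bits, and the values of $H$ are uniform and $(\lambda+1)$-wise independent.

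Call a bucket *light* if it contains at most $\lambda$ present items. Since $hv\ge m$, the probability that some bucket is not light is at most
$$hv\binom m{\lambda+1}(hv)^{-(\lambda+1)}\le\frac m{(\lambda+1)!}\le\frac m{2^\lambda}\le\frac1{32}.\tag{1}$$

**The inner code.** Inside a bucket we use the Kautz–Singleton construction [8]. Fix a prime $Q$ with $\lambda^3<Q\le2\lambda^3$. An item $i$ with binary digits $i_0,\dots,i_{\lambda-1}$ is encoded as
$$\phi_i(x)=\sum_{s=0}^{\lambda-1}i_sx^s\in\mathbb F_Q[x].$$
Each bucket has one counter for every *cell* $(a,c)\in\mathbb F_Q^2$:
$$t_b[a,c]=\sum_{i:\ H(i)=b,\ \phi_i(a)=c}f_i .\tag{2}$$
An update $(i,\delta)$ adds $\delta$ to $Q$ cells of bucket $H(i)$, so Lemma 1 applies.

Say that a point $a$ *separates* a set of items if their values $\phi_i(a)$ are distinct.

**Lemma 2.** Every set of at most $\lambda+1$ items is separated by more than $Q/2$ points.

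*Proof.* Two distinct polynomials $\phi_i$ agree at no more than $\lambda-1$ points. Hence at most $\binom{\lambda+1}2(\lambda-1)<\lambda^3/2<Q/2$ points fail. ∎

**Testing the hash function.** A cheating prover may choose $H$ to overload a bucket. We detect this with a positivity test, which extends the test in [4] for buckets holding a single item. Define
$$\Phi_{\text{load}}(t)=\sum_{a\in\mathbb F_Q}\ \sum_{\substack{U\subseteq\mathbb F_Q\\|U|=\lambda+1}}\ \prod_{c\in U}t[a,c].$$
This is a sum of $Q$ elementary symmetric polynomials, so it is tame.

**Lemma 3.** For every $H$, we have $\sum_b\Phi_{\text{load}}(t_b)=0$ if and only if all buckets are light.

*Proof.* All counters are nonnegative, so the sum vanishes exactly when every product does. In a light bucket, each row $t_b[a,\cdot]$ has at most $\lambda$ nonzero cells, so every product vanishes. In any other bucket, choose $\lambda+1$ present items. By Lemma 2 some point $a$ separates them, and their cells in row $a$ give a positive product. ∎

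**Decoding a bucket.** For $1\le\ell\le Q$, let
$$\operatorname{Th}_\ell(X)=\sum_{\substack{U\subseteq\mathbb F_Q\\|U|\ge\ell}}\ \prod_{a\in U}X_a\prod_{a\notin U}(1-X_a).$$
On a $0/1$ vector, this indicates whether at least $\ell$ entries are one. It has degree at most $Q$ and norm at most $3^Q$. It also has a circuit of size $O(Q^2)$, since it is a sum of coefficients in $z$ of $\prod_a(1-X_a+X_az)$. It is therefore tame.

Put $\operatorname{Maj}=\operatorname{Th}_{(Q+1)/2}$. For a prime $p$, define
$$\operatorname{Vote}_p(Y)=\sum_{e=0}^{p-1}e\cdot\operatorname{Maj}\Big(\big(1-(Y_a-e)^{p-1}\big)_{a\in\mathbb F_Q}\Big).$$
This polynomial is tame whenever $p\le\operatorname{poly}(\lambda)$.

**Lemma 4.** If more than $Q/2$ of the integers $Y_a$ are congruent to $y$ modulo $p$, then $\operatorname{Vote}_p(Y)\equiv y\pmod p$.

*Proof.* Modulo $p$, the value $1-(Y_a-e)^{p-1}$ is the indicator of $Y_a\equiv e$. Since $\operatorname{Maj}$ has integer coefficients, the factor multiplying $e$ is congruent to $1$ when $e\equiv y$, and to $0$ otherwise. ∎

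Now set
$$\Phi_p(t)=\operatorname{Vote}_p\Big(\Big(\sum_{c}t[a,c]^k\Big)_{a\in\mathbb F_Q}\Big).$$
If $a$ separates the present items of bucket $b$, then $\sum_ct_b[a,c]^k=\sum_{H(i)=b}f_i^k$. When all buckets are light, Lemmas 2 and 4 therefore give
$$\sum_b\Phi_p(t_b)\equiv F_k\pmod p.\tag{3}$$

**The scheme.** Let $\mathcal P$ be the set of the first $k\lambda$ primes. Each is at most $\operatorname{poly}(\lambda)$, and their product is at least $2^{k\lambda}>2M^k$.

1. The prover announces $H$.
2. The verifier maintains the outer encoding of the counters (2).
3. After the stream, they apply Lemma 1 to $\Phi_{\text{load}}$ and to $\Phi_p$ for all $p\in\mathcal P$.
4. The verifier rejects if a check fails or if $\sum_b\Phi_{\text{load}}(t_b)\ne0$. Otherwise it recovers $F_k$ from (3) by the Chinese remainder theorem.

Combining small primes in this way follows earlier Arthur–Merlin and Merlin–Arthur protocols [7], [10].

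The annotation has $\tilde O(h)$ bits, the memory has $\tilde O(v)$ bits, and the prover is online. By (1), the honest prover succeeds with probability at least $31/32$.

For soundness, fix any annotation, including its choice of $H$. If a list in step 3 is wrong, the verifier rejects with probability at least $9/10$. If all lists are right, then by Lemma 3 either the verifier rejects or all buckets are light. In the latter case the output is correct by (3). This proves the upper bound in Theorem 1.

### C. Optimality of Nested Polynomial Code for Annotation and Memory

We use the following result of Razborov [11]. Let $N=4\ell-1$. Let $\mu_0$ and $\mu_1$ be uniform on the pairs of $\ell$-subsets of $[N]$ whose intersection has size $0$ and $1$, respectively. There are constants $\alpha,\beta>0$ such that, for large $N$, every combinatorial rectangle $\mathcal R$ satisfies
$$\mu_1(\mathcal R)\ge\alpha\,\mu_0(\mathcal R)-2^{-\beta N}.\tag{4}$$

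Take the largest such $N\le m$. Given a pair $(X,Y)$, consider the stream that inserts the elements of $X$ and then those of $Y$. It is $m$-sparse, and $F_k=2\ell$ exactly when the sets are disjoint.

Counting their positions in the stream, an $(A,S)$-scheme has at most $2^{A'}$ possible annotations, where $A'=A\log_2(2m+3)$. So some single annotation makes the verifier output $2\ell$ with probability at least $2/3$ on a set of $\mu_0$-measure at least $2^{-A'}$. On every intersecting pair, that probability is at most $1/3$.

Fix this annotation. Alice runs $O(A'+1)$ independent copies of the verifier on $X$ and sends their states to Bob, using $K=O((A'+1)S)$ bits. Bob finishes the runs on $Y$ and accepts if most of them output $2\ell$. With enough copies, he accepts with probability at least $2^{-A'}/2$ under $\mu_0$, and at most $\alpha2^{-A'}/4$ under $\mu_1$.

For each setting of the coins, the accepted pairs form at most $2^K$ disjoint rectangles. Summing (4) over them and averaging over the coins gives
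$$2^{K-\beta N}\ge\alpha2^{-A'}/4.$$
Hence $K+A'=\Omega(m)$, and so $(A+1)(S+1)=\Omega(m/\log m)$. This completes the proof of Theorem 1.

### D. Nested Polynomial Code in Other Models

The construction also settles the communication version of the question, and it adapts to two other settings. The proofs are in Appendix A.

**Merlin–Arthur communication.** Alice and Bob each hold a set. Merlin sends both of them a proof that the sets are disjoint, and they check it with a randomized protocol. The cost is the proof length plus the communication.

**Corollary 1.** For sets of size at most $m$ in a universe of size $n\ge2m$, disjointness has Merlin–Arthur complexity between $\Omega(\sqrt m)$ and $\sqrt m\cdot\operatorname{polylog}n$.

**Negative frequencies.** Nonnegativity was needed only to test the hash function.

**Corollary 2.** The upper bound of Theorem 1 holds for frequencies of arbitrary sign, provided at most $m$ distinct items are ever updated.

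**Perfect completeness.** The honest prover fails only when his hash function is unlucky.

**Corollary 3.** With a prescient prover, the upper bound of Theorem 1 holds with completeness $1$.

## IV. Extension to Distinct Elements and Sparse Graphs

Let $F_0$ be the number of present items. Call a stream *insertion-only* if every $\delta$ is positive.

**Theorem 2.** For all integers $1\le h,v\le m$ with $hv\ge m$, there is an online $(\tilde O(h),\tilde O(v))$-scheme for $F_0$ on $m$-sparse insertion-only streams. Every scheme for this problem satisfies $(A+1)(S+1)=\Omega(m/\log m)$. The optimum cost is therefore $\tilde\Theta(\sqrt m)$.

Here the Chinese remainder step does not suffice, since a nonzero counter may vanish modulo a small prime. We instead give every term its own exponent, as [1] also does. The $\tau$-th update carries the tag $g^\tau$, for a field element $g$ chosen by the prover. The tags in an occupied cell then sum to a nonzero polynomial evaluated at $g$. A dishonest choice of $g$ could still hide a cell, and a second positivity test detects this. The proof is in Appendix B.

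*Remark 5.* The earlier $\tilde O(n^{2/3})$ schemes [2], [6] also handle general sums $\sum_i\psi(f_i)$. Theorem 2 does not settle that larger class, nor $F_0$ with deletions.

The authors of [4] also asked whether sparsity helps in proving that a graph is disconnected, is bipartite, or has no perfect matching. The next theorem, proved in Appendix C, shows that it does.

**Theorem 3.** Let a stream define a nonnegative $\nu\times\nu$ matrix $f$ with at most $m$ nonzero entries. Let vectors $x,y\in\{0,1\}^\nu$ be presented after the stream. For all $1\le h,v\le m$ with $hv\ge m$, there is an online $(\tilde O(h),\tilde O(v))$-scheme for $x^{\mathsf T}fy$.

Consequently, for graphs with $\nu$ vertices and $m$ edges, each of the following can be proved with annotation $O(\nu)+\tilde O(h)$ and memory $\tilde O(v)$: disconnectedness, bipartiteness, and the absence of a perfect matching in a graph with a given bipartition.

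## Appendix A. Proofs of Corollaries 1–3

*Corollary 1.* Apply Theorem 1 with $k=2$ and $h=v=\lceil\sqrt{2m}\rceil$ to the stream that lists Alice's set $X$ and then Bob's set $Y$. Merlin sends the annotation. Alice sends $|X|$ and the verifier's state after her part of the stream. Bob finishes the run and accepts if the output is $|X|+|Y|$. The lower bound is Klauck's theorem [5] that disjointness on an $m$-element universe has Merlin–Arthur complexity $\Omega(\sqrt m)$. ∎

*Corollary 2.* Keep a second copy of the counters (2), updated with $|\delta|$ in place of $\delta$, and apply $\Phi_{\text{load}}$ to that copy. It certifies that each bucket contains at most $\lambda$ updated items. Equation (3) then holds for the signed counters. Since $|F_k|\le M^k$, the residues determine $F_k$. ∎

*Corollary 3.* By (1), some $H$ makes all buckets light. A prescient prover announces it. ∎

## Appendix B. Proof of Theorem 2

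The lower bound is that of Section III-C. The streams used there are insertion-only, and they have $F_0=2\ell$ exactly when the sets are disjoint.

For the upper bound, keep the hash function, the counters (2) and the load test. Call a cell *occupied* if its counter is positive. In an insertion-only stream, this happens exactly when some update has reached the cell.

**Tags.** Let $\omega=O(\lambda)$ satisfy $2^\omega\ge32MmQ$. Identify $\mathbb F_{2^\omega}$ with $\{0,1\}^\omega$ through a basis. Along with $H$, the prover announces a uniform $g\in\mathbb F_{2^\omega}$.

Each cell gets $\omega$ further integer counters $u_b[a,c,s]$. The $\tau$-th update adds the bits of $g^\tau$ to these counters, in each of the $Q$ cells that it reaches. There are at most $M$ updates, so the counters stay at most $M$.

Let $\varepsilon_b[a,c]=1$ if some $u_b[a,c,s]$ is odd, and $\varepsilon_b[a,c]=0$ otherwise. An unoccupied cell always has $\varepsilon=0$.

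For an occupied cell, the parities are the coordinates of $\sum_\tau g^\tau$, where the sum runs over the updates that reached it. This is a nonzero polynomial in $g$ of degree at most $M$. At most $mQ$ cells are occupied. So, with probability at least $31/32$ over the honest choice of $g$, every occupied cell has $\varepsilon=1$.

**Parities as integer polynomials.** Let $\kappa=O(\lambda)$ satisfy $2^\kappa>QM$. We use modulus amplification, due to Toda [12] and Yao [13]. Put $\sigma(z)=3z^2-2z^3$. Then
$$\sigma(z)=z^2(3-2z),\qquad\sigma(z)-1=-(z-1)^2(2z+1).$$
Hence, for $e\in\{0,1\}$, the congruence $z\equiv e\pmod{2^j}$ implies $\sigma(z)\equiv e\pmod{2^{2j}}$.

Let $\pi$ be the $J$-fold iterate of $\sigma$, where $J=\lceil\log_2\kappa\rceil$. Modulo $2^\kappa$, it maps even integers to $0$ and odd integers to $1$. Its degree is $3^J=\operatorname{poly}(\lambda)$, its norm is at most $5^{3^J}$, and it has a circuit of size $O(J)$. So it is tame, and so is
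$$E[a,c]=1-\prod_{s=1}^{\omega}\big(1-\pi(u[a,c,s])\big).$$
On bucket $b$, we have $E[a,c]\equiv\varepsilon_b[a,c]\pmod{2^\kappa}$.

**Testing the tags.** Define
$$\Phi_{\text{miss}}(t,u)=\sum_{a,c}t[a,c]\,\big(1-E[a,c]\big).$$
Modulo $2^\kappa$, its sum over the buckets equals the total of the counters $t_b[a,c]$ with $\varepsilon_b[a,c]=0$. That total lies between $0$ and $QM<2^\kappa$. Therefore, for every $H$ and $g$,
$$\sum_b\Phi_{\text{miss}}(t_b,u_b)\equiv0\pmod{2^\kappa}\tag{5}$$
holds if and only if $\varepsilon$ is exactly the indicator of the occupied cells.

**Counting.** Define
$$\Phi_{\text{count}}(u)=\sum_{\ell=1}^{\lambda}\operatorname{Maj}\Big(\big(\operatorname{Th}_\ell(E[a,\cdot])\big)_{a\in\mathbb F_Q}\Big).$$
Suppose (5) holds and bucket $b$ has $L\le\lambda$ present items. By Lemma 2, more than half of its rows have exactly $L$ occupied cells. Modulo $2^\kappa$, the $\ell$-th term is then $1$ for $\ell\le L$ and $0$ otherwise. If all buckets are light, it follows that
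$$\sum_b\Phi_{\text{count}}(u_b)\equiv F_0\pmod{2^\kappa}.\tag{6}$$
This determines $F_0$, because $F_0\le M<2^\kappa$.

**The scheme.** The parties apply Lemma 1 to the tame polynomials $\Phi_{\text{load}}$, $\Phi_{\text{miss}}$ and $\Phi_{\text{count}}$. The verifier rejects unless all checks pass, the load sum is zero, and (5) holds. Otherwise it outputs the residue (6).

The honest prover succeeds with probability at least $15/16$. For any annotation, a wrong output requires a wrong list to be accepted, which has probability at most $1/10$. ∎

## Appendix C. Proof of Theorem 3

Name an entry $i=(i',i'')$ of the matrix by the concatenated bits of its row and column indices. Keep the hash function, the counters (2) and the load test. For each bit position $s$, add the counters
$$t_b^{(s)}[a,c]=\sum_{i:\ H(i)=b,\ \phi_i(a)=c}f_i\,i_s .$$

Let $\hat x$ and $\hat y$ be the multilinear integer polynomials that return $x_{i'}$ and $y_{i''}$ on the bits of an index, and return zero on unused indices. For each cell, form the values
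$$t^{(s)}[a,c]\cdot t[a,c]^{p-2}.$$
Collect those for the row bits in a vector $\xi'_{a,c}$, and those for the column bits in $\xi''_{a,c}$. Set
$$Y_a=\sum_c t[a,c]\,\hat x(\xi'_{a,c})\,\hat y(\xi''_{a,c}),\qquad\Psi_p=\operatorname{Vote}_p(Y).$$

Consider a cell that holds exactly one present item $i$.

- If $p\nmid f_i$, then modulo $p$ the vectors $\xi'_{a,c}$ and $\xi''_{a,c}$ are the bits of $i'$ and $i''$. The cell contributes $f_ix_{i'}y_{i''}$ modulo $p$.
- If $p\mid f_i$, then both its contribution and $f_ix_{i'}y_{i''}$ vanish modulo $p$.

A cell with no present item contributes zero. So when all buckets are light, Lemmas 2 and 4 show that the sum of $\Psi_p$ over the buckets is congruent to $x^{\mathsf T}fy$ modulo $p$. The first $\lambda$ primes determine this value, which lies in $[0,M]$.

It remains to check that the proof of Lemma 1 applies. The degree of $\Psi_p$ and $\log\|\Psi_p\|$ are at most $\operatorname{poly}(\lambda)$, uniformly in $x$ and $y$, so $P$ can be fixed in advance. The only part without a small circuit is the evaluation of $\hat x$ and $\hat y$.

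These are needed at $\tilde O(v)$ points, which the verifier computes from its stored vectors once the matrix stream ends. At a fixed point, $\hat x$ is a linear form in the entries of $x$ whose coefficients are products of $O(\lambda)$ known factors, and likewise for $\hat y$. The verifier can therefore accumulate all these values in one pass over $x$ and $y$. The rest of the analysis is that of Section III-B.

For the graph properties, the prover supplies $x$ and $y$ as annotation, interleaved entry by entry. They do not depend on $\rho$, so soundness is unaffected. In the first two cases below, $f$ is the adjacency matrix and the verifier checks that $y=\mathbf 1-x$.

- The graph is disconnected if and only if some nonconstant $x$ gives $x^{\mathsf T}fy=0$.
- The graph is bipartite if and only if some $x$ makes $x^{\mathsf T}fy$ equal to the number of edges.
- Let $f$ be the biadjacency matrix of a graph with $\nu'$ vertices on each side. By Hall's theorem, there is no perfect matching if and only if some $x$ and $y$ with more than $\nu'$ ones in total give $x^{\mathsf T}fy=0$.

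Each side condition needs only $O(\lambda)$ bits of memory. ∎
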